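\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ra}{\rightarrow}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\sw{\operatorname{sw}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}

\title{The finite linear groups with a mass formula for all local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
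\maketitle

\begin{abstract}
Bhargava and Kedlaya showed that the number of local Galois representations to a Weyl group of type $A$ or $B$, weighted by Artin conductor, is a polynomial in $q^{-1}$ that does not depend on the local field. Here $q$ is the size of the residue field. We prove that products of these Weyl groups are the only finite subgroups of $\GL_n(\C)$ with such a mass formula. For a group with rational traces, it follows that a mass formula exists exactly when the associated symplectic quotient singularity has a projective symplectic resolution. We also show that every finite group has only finitely many weighted discriminants with a polynomial mass formula.
\end{abstract}

\section{Introduction}

Let $K$ be a local field with absolute Galois group $G_K$ and residue field of size $q$. Starting from Serre's count of totally ramified extensions \cite{Serre}, Bhargava \cite{Bhargava} counted the \'etale $K$-algebras of degree $n$. In Kedlaya's formulation \cite{Kedlaya}, the result is
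\begin{equation}\label{E:Bhargava}
\frac{1}{n!}\sum_{\rho\colon G_K\ra S_n} q^{-a(\rho)}=\sum_{\lambda\vdash n} q^{-(n-\ell(\lambda))},
\end{equation}
where $a(\rho)$ is the Artin conductor of the permutation representation and $\ell(\lambda)$ is the number of parts of $\lambda$. The formula is easy when the residue characteristic exceeds $n$. Its content is that wild ramification does not change the answer.

The left side makes sense for any finite subgroup $\Gamma\subset\GL(V)$, where $V$ is a finite-dimensional complex vector space. We put
$$
M(K,\Gamma):=\frac{1}{|\Gamma|}\sum_{\rho\colon G_K\ra\Gamma} q^{-a(\rho)},
$$
with $a(\rho)$ the Artin conductor of $G_K$ acting on $V$. A \emph{mass formula} for $\Gamma$ over a class of local fields is a polynomial $f$ such that $M(K,\Gamma)=f(q^{-1})$ for every $K$ in the class.

Kedlaya \cite{Kedlaya} began the study of which groups have a mass formula for all local fields. He showed that tame ramification forces $\Gamma$ to have a rational character table, and he proved a mass formula for the Weyl groups $W(B_n)$. He and Gulotta found that there is none for $W(G_2)$ or $W(D_4)$. Wood \cite{Wood} found that there is none for the dihedral subgroup of order $8$ in $S_4$. Wood and Yasuda \cite{WY} related these masses to stringy invariants of quotient singularities, and Equation~\eqref{E:Bhargava} to the Hilbert scheme of points in the plane. These results leave open the classification of the groups that have a mass formula. In particular, they do not decide whether such a group must be generated by reflections.

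We say that $\Gamma$ is \emph{of type $AB$} if it is generated by reflections and each of its irreducible components is a Weyl group $W(A_n)$ or $W(B_n)$ in its reflection representation. The trivial group is included, and $\Gamma$ may fix a nonzero subspace of $V$. Our main theorem gives the classification.

\begin{theorem}\label{T:main}
For a finite subgroup $\Gamma\subset\GL(V)$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a mass formula for all local fields.
\item $\Gamma$ has a mass formula for the class of all finite unramified extensions of all the fields $\Q_p$.
\item $\Gamma$ is of type $AB$.
\end{enumerate}
\end{theorem}

Masses are multiplicative in direct products, so (3) implies (1) by Equation~\eqref{E:Bhargava} and \cite[Theorem 8.5]{Kedlaya}. Clearly (1) implies (2). The new assertion is that (2) implies (3).

More groups have mass formulas if the Artin conductor is replaced by another invariant. Wood \cite{Wood} obtained them for iterated wreath products of symmetric groups. Her invariants are examples of the \emph{weighted discriminants} of Johnson \cite{Johnson}, which we define in Section~\ref{S:further}. Johnson proved that a group of prime power order has only finitely many positive weighted discriminants with a mass formula at every prime. For polynomial mass formulas we remove the restriction on the group.

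\begin{theorem}\label{T:weighted}
For any finite group, only finitely many weighted discriminants have a polynomial mass formula for all the fields $\Q_p$.
\end{theorem}

Johnson also allows formulas whose coefficients involve Dirichlet characters. Theorem~\ref{T:weighted} makes no claim about those.

In Section~\ref{S:proof}, we split $M(K,\Gamma)$ according to the subspace fixed by inertia, and reduce Theorem~\ref{T:main} to a strict inequality for a short list of subgroups. In Section~\ref{S:large}, we show that as $q$ grows, each piece of the mass, suitably normalized, tends to the number of orbits of a group on a finite set. In Section~\ref{S:minimal}, we bound these numbers and obtain the inequality. Section~\ref{S:further} contains the application to symplectic resolutions and the proof of Theorem~\ref{T:weighted}.

\vspace{2ex}\noindent{\bf Notation.}
We write $I_K$ for the inertia group of $K$ and $G_K^u$ for the ramification groups in the upper numbering. Homomorphisms from Galois groups are continuous. For a finite group $H\subset\GL(V)$, let $V_H$ be the $H$-stable complement of the fixed space $V^H$, and let $\rk H=\dim V_H$. The rank of an element is the rank of the group it generates, and a \emph{reflection} is an element of rank $1$. Thus
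$$
a(\rho)=\rk\rho(I_K)+\sw(\rho),\qquad \sw(\rho)=\int_0^\infty \rk\rho(G_K^u)\,du\in\Z_{\geq0}.
$$
If $\gamma$ normalizes $H$, its trace on $V_H$ is $\operatorname{tr}(\gamma)-|H|^{-1}\sum_{h\in H}\operatorname{tr}(\gamma h)$. So if a finite group containing $H$ has rational traces on $V$, then the normalizer of $H$ in that group has rational traces on $V_H$.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We first refine the mass. A subgroup of $\Gamma$ is \emph{parabolic} if it is the pointwise stabilizer of a subspace of $V$. A parabolic subgroup of a parabolic subgroup $P$ is parabolic in $\Gamma$, and it has smaller rank than $P$ unless it equals $P$. A subgroup $I\subset P$ is \emph{elliptic} in $P$ if $V^I=V^P$, and an element is elliptic if it generates an elliptic subgroup. For finite groups $P\lhd N\subset\GL(V)$, define
$$
e_K(P,N):=\frac{1}{|N|}\sum_{\substack{\rho\colon G_K\ra N\\ \rho(I_K)\text{ elliptic in }P}}q^{-\sw(\rho)},
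$$
and let $t(P,N)$ be the number of $N$-conjugacy classes of elliptic elements of $P$.

Given $\rho\colon G_K\ra\Gamma$, the group $\rho(I_K)$ is elliptic in exactly one parabolic subgroup $P$, namely the pointwise stabilizer of $V^{\rho(I_K)}$. The image of $\rho$ lies in the normalizer $N_P$ of $P$ in $\Gamma$. Hence
\begin{equation}\label{E:split}
M(K,\Gamma)=\sum_P e_K(P,N_P)\,q^{-\rk P},
\end{equation}
where $P$ runs over the parabolic subgroups up to conjugacy.

Tamely ramified homomorphisms correspond to pairs $(g,h)$ with $hgh^{-1}=g^q$, where $g$ generates the image of inertia. So their contribution to $e_K(P,N)$ is the number of $N$-classes of elliptic elements $g$ that are $N$-conjugate to $g^q$. Now suppose that $\Gamma$ has a mass formula $f$ for all the fields $\Q_p$. Using the primes $p\equiv1\pmod{|\Gamma|}$, we find that
\begin{equation}\label{E:tame}
f(x)=\sum_P t(P,N_P)\,x^{\rk P}.
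\end{equation}
For any other prime $p\nmid|\Gamma|$, the equality $M(\Q_p,\Gamma)=f(p^{-1})$ then forces every $g\in\Gamma$ to be conjugate to $g^p$. By Dirichlet's theorem, $g$ is conjugate to every generator of $\langle g\rangle$. Thus $\Gamma$ has a rational character table, as in \cite[Section 5]{Kedlaya}.

\begin{lemma}\label{L:roots}
Let $N\subset\GL(V)$ be a finite group with rational traces, and let $W\lhd N$ be generated by reflections. Then $W$ is the Weyl group of an $N$-stable root system, which spans a $\Q$-form of $V_W$.
\end{lemma}

\begin{proof}
Let $W_1$ be an irreducible component of $W$. Its character on $V_{W_1}$ is rational. The Schur index is $1$, because a reflection has the eigenvalue $-1$ with multiplicity one. So $W_1$ is a reflection group over $\Q$, and hence is the Weyl group of a reduced root system $\Phi_1$ spanning a $\Q$-form $V_1$ of $V_{W_1}$.

Suppose that $\gamma\in N$ normalizes $W_1$. The trace of $\gamma w$ on $V_{W_1}$ is rational for every $w\in W_1$, and $W_1$ spans $\End_\Q(V_1)$. Therefore $\gamma$ preserves $V_1$. Having finite order, it also preserves the invariant inner product. It takes each root to a rational multiple of a root. The ratio of the squared lengths of a long and a short root is $2$ or $3$, which is not a square, so $\gamma$ preserves $\Phi_1$. Now choose one component in each $N$-orbit and take the $N$-translates of its root system.
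\end{proof}

\begin{proposition}\label{P:AB}
Let $N\subset\GL(V)$ be a finite group with rational traces, and let $P\lhd N$ be of type $AB$. Then $e_K(P,N)=t(P,N)$ for every local field $K$.
\end{proposition}

\begin{proof}
We induct on the rank of $P$, the case $P=1$ being clear. First suppose that $P=N$ is $W(A_n)$ or $W(B_n)$. Its proper parabolic subgroups are of type $AB$, so their terms in Equations~\eqref{E:split} and \eqref{E:tame} agree. By the theorems of Bhargava and Kedlaya the totals agree. Hence $e_K(P,P)=t(P,P)$.

In general, fix a Frobenius element $\phi\in G_K$. For a coset $\gamma P$ in $N$, let $e_K(\gamma P)$ be $|P|^{-1}\sum q^{-\sw(\rho)}$, summed over the $\rho$ with $\rho(I_K)$ elliptic in $P$ and $\rho(\phi)\in\gamma P$. Then $e_K(P,N)$ is the average of these numbers over $N/P$. Since $G_K=I_K\rtimes\widehat{\Z}$, the number $e_K(\gamma P)$ depends on $\gamma$ only through the automorphism of $P$ that it induces.

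An automorphism of a root system of type $A$ or $B$ is, up to sign, an element of the Weyl group. By Lemma~\ref{L:roots}, a power of $\gamma$ that normalizes a component of $P$ therefore acts on it by an inner automorphism. After changing $\gamma$ within its coset, we may write $P$ as a product of groups $W^d$, with $W$ irreducible, on each of which $\gamma$ acts by the cyclic shift. Then $e_K(\gamma P)$ factors accordingly.

The factor for $W^d$ counts homomorphisms $\rho\colon G_K\ra W\wr(\Z/d)$ that lift the unramified character $\phi\mapsto1$. Let $K'/K$ be unramified of degree $d$. Restriction to $G_{K'}$, followed by projection to the first coordinate, is a $|W|^{d-1}$-to-one map from these lifts onto the set of homomorphisms $\rho_1\colon G_{K'}\ra W$ \cite[Lemma 2.2]{Wood}. The representation of $G_K$ on $(V_W)^d$ is induced from $\rho_1$. So $\sw(\rho)=d\sw(\rho_1)$, and the two ellipticity conditions are equivalent. The factor is therefore $e_{K'}(W,W)=t(W,W)$.

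It follows that $e_K(P,N)$ does not depend on $K$. Taking $q\equiv1\pmod{|N|}$ shows that its value is $t(P,N)$.
\end{proof}

Call a parabolic subgroup \emph{minimal exceptional} if it is not of type $AB$ but all of its proper parabolic subgroups are.

\begin{lemma}\label{L:minimal}
Suppose that $\Gamma$ has rational traces and that $P$ is a minimal exceptional parabolic subgroup. Then either $P$ is a Weyl group of type $G_2$, $D_4$ or $F_4$, or $\rk P\geq2$ and $P$ acts freely on $V_P\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $W$ be the subgroup generated by the reflections in $P$. A proper parabolic subgroup of $P$ that contains no reflection is trivial. If $W=1$, this gives the second alternative.

Suppose that $W\neq1$. Take a $P$-stable root system as in Lemma~\ref{L:roots}, and let $v$ be the sum of the roots in a positive system. Since $W$ acts simply transitively on positive systems, the stabilizer $P_v$ satisfies $P=WP_v$ and $W\cap P_v=1$. So $P_v$ is a proper parabolic subgroup without reflections, and $P=W$. Thus $P$ is a Weyl group that is not of type $AB$, although every proper subdiagram of its Dynkin diagram is. The only such diagrams are $G_2$, $D_4$ and $F_4$.
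\end{proof}

For a fixed prime $p$, we take limits as $K$ runs through unramified extensions of $\Q_p$ whose degrees tend to infinity through the multiples of a fixed, sufficiently divisible integer. The following theorem, which we prove in Sections~\ref{S:large} and \ref{S:minimal}, is the main step.

\begin{theorem}\label{T:key}
Let $p$ be a prime.
\begin{enumerate}
\item For any finite groups $P\lhd N\subset\GL(V)$, the number $e_K(P,N)$ has a finite limit $w_p(P,N)$. If $p\nmid|P|$, then $w_p(P,N)=t(P,N)$.
\item Let $\Gamma$ have a rational character table, and let $P$ be a minimal exceptional parabolic subgroup. Suppose that $p$ divides $|P|$, and that $p=2$ if $|P|$ is even. Then $w_p(P,N_P)<t(P,N_P)$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{T:main}, suppose that $\Gamma$ satisfies condition (2) there but is not of type $AB$. Let $r$ be the least rank of a parabolic subgroup that is not of type $AB$. Let $\mathcal P$ be a set of representatives for the conjugacy classes of such subgroups of rank $r$. They are all minimal exceptional. If one of them has even order, take $p=2$. Otherwise take any $p$ dividing the order of one of them.

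Subtract Equation~\eqref{E:tame}, evaluated at $q^{-1}$, from Equation~\eqref{E:split}. The terms of type $AB$ cancel by Proposition~\ref{P:AB}, and the terms of rank greater than $r$ are $O(q^{-r-1})$ by Theorem~\ref{T:key}(1). Therefore
$$
\lim q^r\bigl(M(K,\Gamma)-f(q^{-1})\bigr)=\sum_{P\in\mathcal P}\bigl(w_p(P,N_P)-t(P,N_P)\bigr).
$$
By Theorem~\ref{T:key}, no summand is positive and at least one is negative. This contradicts $M(K,\Gamma)=f(q^{-1})$, and so Theorem~\ref{T:main} follows.

\section{Masses for large residue fields}\label{S:large}

In this section and the next, $K$ is unramified over $\Q_p$ and implied constants do not depend on $K$. An extension of $K$ of bounded degree has bounded different, so the Swan conductors that occur for a given finite group are bounded. A homomorphism $\rho\colon G_K\ra I$ is \emph{totally ramified} if $\rho(I_K)=I$.

We use the following count, which is part of Henniart's numerical local Langlands correspondence \cite[Section 1]{Henniart}. \emph{For $n\geq1$ and $s\geq0$, up to unramified twist there are at most $(q-1)q^s$ complex representations of the Weil group of $K$ that have dimension $n$, are irreducible on $I_K$, and have Swan conductor at most $s$.}

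\begin{lemma}\label{L:bound}
If $U$ is a faithful complex representation of a finite group $I$, then
$$
\sum_{\substack{\rho\colon G_K\ra I\\ \text{totally ramified}}}q^{-\sw(U\circ\rho)}=O(1).
$$
\end{lemma}

\begin{proof}
Let $\theta$ be an irreducible constituent of $U$, of dimension $n$. Then $\theta\circ\rho$ is irreducible on $I_K$. The $q-1$ tame characters of $\mathcal O_K^\times$ act by twisting on the set counted by Henniart. Taking determinants, we see that each orbit has at least $(q-1)/n$ elements, and that at most $n|I|$ of them have determinant of order dividing $|I|$ on inertia. So there are $O(q^s)$ possibilities for $\theta\circ\rho|_{I_K}$ with Swan conductor $s$.

Multiplying over the constituents gives the same bound for $U\circ\rho|_{I_K}$. This representation determines the kernel of $\rho|_{I_K}$, which leaves at most $|\Aut(I)|\cdot|I|$ choices for $\rho$. Finally, we sum over the boundedly many values of $s$.
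\end{proof}

The next proposition lets us ignore the image of Frobenius. Its proof parametrizes extensions by Eisenstein polynomials, as in \cite{Serre}; see \cite{Yasuda} for a motivic form of that method.

\begin{proposition}\label{P:components}
To each finite subgroup $I\subset\GL(V)$ one can attach a finite set $\cC(I)$, functorially for conjugation, with the following property. If $N\subset\GL(V)$ is finite and $\cI$ is a set of subgroups of $N$ stable under conjugation, then
$$
\lim\frac{1}{|N|}\sum_{\substack{\rho\colon G_K\ra N\\ \rho(I_K)\in\cI}}q^{-\sw(\rho)}
$$
is the number of orbits of $N$ on $\coprod_{I\in\cI}\cC(I)$.
\end{proposition}

\begin{proof}
Let $n=|I|$, and let $R$ be the ring of Witt vectors of $\overline{\F}_p$. A \emph{marking} of a monic Eisenstein polynomial $E\in R[x]$ of degree $n$ is an isomorphism from $I$ to $\Aut_R(R[x]/E)$. We record it by the images $s_g$ of $x$, written as polynomials of degree less than $n$. Markings are the solutions in $R[x]/E$ of
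\begin{equation}\label{E:marking}
s_1=x,\qquad s_h(s_g)=s_{gh},\qquad E(X)=\prod_{g\in I}(X-s_g).
\end{equation}

The valuation of $E'(x)$ is bounded in terms of $n$ and $p$. So there is an integer $\alpha$, depending only on $n$ and $p$, such that distinct roots of $E$ are distinct modulo $p^\alpha$. By Hensel's lemma, there is an integer $\beta>\alpha$, also depending only on $n$ and $p$, such that every solution of \eqref{E:marking} modulo $p^\beta$ agrees modulo $p^\alpha$ with a unique marking. Let $Y$ be the set of pairs
$$
\bigl(E\bmod p^\beta,\ (s_g\bmod p^\alpha)_{g\in I}\bigr)
$$
arising from markings. In Witt coordinates, $Y$ is a projection of the variety of solutions of \eqref{E:marking} modulo $p^\beta$. It is therefore a constructible set defined over $\F_p$.

Divide $Y$ into finitely many constructible pieces $Y_j$ according to the valuations of the elements $s_g-x$ for $g\neq1$. These valuations give the ramification filtration of $I$. So on $Y_j$ the Swan conductor of $V$ is a constant $\sigma_j$, and the discriminant exponent is a constant, which we write as $n-1+c_j$. An isomorphism of groups induced by conjugation in $\GL(V)$ acts on all these data by relabeling the $s_g$.

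Suppose that $\gamma\in N$ normalizes $I$. Let $S_\gamma$ be the set of $\rho\colon G_K\ra N$ with $\rho(I_K)=I$ that send Frobenius elements into $\gamma I$. Given $\rho\in S_\gamma$, let $L'/K^{\mathrm{nr}}$ be the extension cut out by $\rho|_{I_K}$. Exactly one Frobenius element of $\Gal(L'/K)$ maps to $\gamma$, and its fixed field $L$ is totally ramified of degree $n$ over $K$. In this way $S_\gamma$ is in bijection with the pairs consisting of
\begin{itemize}
\item a totally ramified extension $L\subset\overline K$ of degree $n$ with $LK^{\mathrm{nr}}/K^{\mathrm{nr}}$ Galois, and
\item an isomorphism $I\cong\Gal(LK^{\mathrm{nr}}/K^{\mathrm{nr}})$ that takes conjugation by $\gamma$ to conjugation by the Frobenius of $L$.
\end{itemize}
Let $E$ be the minimal polynomial of a uniformizer of $L$. The isomorphisms in question are the markings of $E$ with $F(s_g)=s_{\gamma g\gamma^{-1}}$, where $F$ is the $q$-Frobenius acting on coefficients. This condition can be tested modulo $p^\alpha$. Let $Y_j(\gamma,q)$ be the set of points of $Y_j$ that satisfy it and whose first coordinate is fixed by $F$.

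Serre \cite{Serre} showed that a random root of a Haar-random Eisenstein polynomial of degree $n$ over $K$ generates a given totally ramified $L\subset\overline K$, of discriminant exponent $n-1+c$, with probability $q^{-c}/n$. The number of Eisenstein polynomials over $K$ modulo $p^\beta$ is $(q-1)q^{D-1}$, where $D=n(\beta-1)$. Hence
\begin{equation}\label{E:points}
\frac1n\sum_{\rho\in S_\gamma}q^{-\sw(\rho)}=\sum_j q^{c_j-\sigma_j}\,\frac{|Y_j(\gamma,q)|}{(q-1)q^{D-1}}.
\end{equation}

We may assume that all irreducible components of the $Y_j$ are defined over $\F_q$. For $\gamma=1$, the left side of Equation~\eqref{E:points} is bounded by Lemma~\ref{L:bound}. The Lang--Weil estimate \cite{LW} then gives $\dim Y_j\leq D+\sigma_j-c_j$. Let $\cC(I)$ be the set of irreducible components of the $Y_j$ whose dimension attains this bound.

For general $\gamma$, we apply the Lang--Weil estimate to the twist of $Y$ by $\gamma$. It shows that the right side of Equation~\eqref{E:points} tends to the number of elements of $\cC(I)$ fixed by $\gamma$. Sum over $I\in\cI$ and over the $\gamma\in N$ normalizing $I$, and divide by $|N|$. Each $\rho$ with $\rho(I_K)=I$ lies in $S_\gamma$ for exactly $|I|$ values of $\gamma$, so Burnside's orbit counting formula completes the proof.
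\end{proof}

In particular, $w_p(P,N)$ exists and is the number of $N$-orbits on $\coprod\cC(I)$, where $I$ runs over the elliptic subgroups of $P$. Consequently
\begin{equation}\label{E:untwist}
w_p(P,N)\leq w_p(P,P).
\end{equation}
We may assume that $q\equiv1$ modulo the prime-to-$p$ part of $|N|$. The tame count of Section~\ref{S:proof} then shows that the subgroups $I$ of order prime to $p$ contribute the number of $N$-classes of elliptic elements of order prime to $p$. This proves Theorem~\ref{T:key}(1).

Taking $N=I$ and $\cI=\{I\}$, we see that $\cC(I)$ is empty exactly when the sum of $q^{-\sw(\rho)}$ over totally ramified $\rho\colon G_K\ra I$ tends to $0$. So $\cC(I)$ is empty unless $I=Q\rtimes C$, with $Q$ a $p$-group and $C$ cyclic of order prime to $p$. We need one further criterion.

\begin{lemma}\label{L:empty}
Suppose that $V_I=U\oplus U'$ as a representation of $I$, where $U$ is faithful and a Sylow $p$-subgroup of $I$ acts nontrivially on $U'$. Then $\cC(I)$ is empty.
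\end{lemma}

\begin{proof}
If $\rho$ is totally ramified, then $U'\circ\rho$ is wildly ramified, and so $\sw(\rho)\geq\sw(U\circ\rho)+1$. By Lemma~\ref{L:bound}, the sum of $q^{-\sw(\rho)}$ is $O(q^{-1})$.
\end{proof}

\section{Masses for the minimal exceptional groups}\label{S:minimal}

We prove Theorem~\ref{T:key}(2) by going through the cases of Lemma~\ref{L:minimal}. Write $N=N_P$. When $p=2$, we use that $G_K$ has $4q$ characters of order dividing $2$, of which $2q$ have Swan conductor at most $1$.

\subsection*{Groups acting freely}

Suppose that $P$ acts freely on $V_P\setminus\{0\}$ and that $\rk P\geq2$. Every nontrivial element of $P$ is elliptic. Since $p$ divides $|P|$, the subgroups of order prime to $p$ contribute less than $t(P,N)$ to $w_p(P,N)$. So we may assume that $\cC(I)\neq\emptyset$ for some $I=Q\rtimes C\subset P$ with $Q\neq1$.

Every nonzero subrepresentation of $V_P$ is faithful, so Lemma~\ref{L:empty} shows that $I$ acts irreducibly on $V_P$. Its character is rational. A group of odd order has no nontrivial real irreducible character, so $|I|$ is even and $p=2$.

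Since $Q$ acts freely, it is cyclic or generalized quaternion. The centralizer of $Q$ in $C$ is central in $I$, so it acts by rational scalars and is trivial. The group $\Aut(Q)$ is a $2$-group unless $Q$ is the quaternion group $Q_8$. The faithful irreducible characters of a cyclic group have degree $1$, and those of a generalized quaternion group of order at least $16$ are irrational. It follows that $I$ is $Q_8$ or $\SL_2(\F_3)$, and that $\dim V_P=2$.

The $\Q$-span of $Q_8$ is the algebra of rational Hamilton quaternions, and it is a $\Q$-form of $\End(V_P)$. Since $N$ has rational traces on $V_P$, its image lies in this algebra. That image is a finite group containing $Q_8$, so it is $Q_8$ or $\SL_2(\F_3)$.

Suppose that $P$ contained an element $g$ of order $3$. As $\Gamma$ has a rational character table, some element of $\Gamma$ conjugates $g$ to $g^{-1}$. This element preserves $V^g=V^P$, so it lies in $N$. But an element of order $3$ in $\SL_2(\F_3)$ is not conjugate to its inverse. Hence $P=Q_8$ and $t(P,N)\geq2$.

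By Equation~\eqref{E:untwist}, it suffices to show that $w_2(Q_8,Q_8)\leq1$. Proper subgroups contribute nothing, by Lemma~\ref{L:empty}. Let $\rho\colon G_K\ra Q_8$ be totally ramified. Its three quadratic characters are ramified, hence nontrivial on $G_K^1$, and so $\rho(G_K^1)=Q_8$. The graded pieces of the ramification filtration are abelian, so the last break $u$ exceeds $1$. Thus the integer $\sw(\rho)=2u$ is at least $3$.

Counting along a central series of $Q_8$, there are at most $(4q)^3$ homomorphisms $G_K\ra Q_8$. At most $(2q)^3$ of them are trivial on $G_K^2$, and these include all those with $\sw(\rho)=3$. The totally ramified $\rho$ therefore contribute at most
$$
\tfrac18\bigl((2q)^3q^{-3}+(4q)^3q^{-4}\bigr)=1+O(q^{-1}),
$$
as required.

\vspace{2ex}
In the remaining cases $P$ is a Weyl group and $p=2$. The groups $W(G_2)$, $W(D_4)$, $W(F_4)$ and $W(B_4)$ have $3$, $3$, $9$ and $5$ elliptic classes respectively \cite{Carter}. By Lemma~\ref{L:roots}, $N$ acts on $W(G_2)$ and $W(F_4)$ by inner automorphisms. The elliptic classes of $W(D_4)$ consist of elements of orders $2$, $4$ and $6$, so $N$ cannot fuse them. By Equation~\eqref{E:untwist}, it is enough to prove that
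$$
w_2(P,P)\leq 2,\ 2,\ 8\qquad\text{for }P=W(G_2),\ W(D_4),\ W(F_4)\text{ respectively.}
$$

\subsection*{The group $W(G_2)$}

A Sylow $2$-subgroup is $W(A_1)\times W(A_1)$, which is elliptic and has one elliptic element. By Propositions~\ref{P:AB} and \ref{P:components}, the elliptic $2$-subgroups together contribute at most one orbit. The other subgroups of the form $Q\rtimes C$ are the rotation groups of orders $3$ and $6$. The first is tame and contributes one orbit. The second contributes none, by Lemma~\ref{L:empty}. Hence $w_2(P,P)\leq2$.

\subsection*{The group $W(D_4)$}

The group $W(D_4)$ is the kernel of the character $\delta$ of $W(B_4)=\{\pm1\}\wr S_4$ that multiplies the four signs. A homomorphism $\rho\colon G_K\ra W(B_4)$ gives a quartic \'etale algebra $L=\prod L_j$ and characters $\psi_j\colon L_j^\times\ra\{\pm1\}$. The reflection representation is the sum of the representations induced from the $\psi_j$. So $\rho(I_K)$ is elliptic exactly when every $\psi_j$ is ramified. By the compatibility of class field theory with transfer, $\delta\circ\rho$ corresponds to $\prod_j\psi_j|_{K^\times}$.

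Let $q_j$ be the size of the residue field of $L_j$. By \cite[Lemma 2.2]{Wood} and the formula for the conductor of an induced representation, weighting $\rho$ by $q^{-a(\rho)}/|W(B_4)|$ amounts to weighting the algebra $L$ as in Equation~\eqref{E:Bhargava} and each $\psi_j$ by $\frac12q_j^{-a(\psi_j)}$. By Serre's formula, the ramified $\psi_j$ have total weight $q_j^{-1}$. Let $\lambda$ be the partition of $4$ given by the orbits of inertia. The algebras with a given $\lambda$ have total weight $q^{-(4-\ell(\lambda))}$, by Proposition~\ref{P:AB} applied to a Young subgroup of $S_4$. Also $\prod q_j=q^{\ell(\lambda)}$. So for each $\lambda$ the elliptic $\rho$ have total weight $q^{-4}$. Rescaling each of these five weights to a probability measure, we obtain
\begin{equation}\label{E:D4}
e_K(P,P)=2\sum_{\lambda\vdash4}\operatorname{Prob}_\lambda(\delta\circ\rho=1).
\end{equation}

Let $\pi_j$ be a uniformizer of $L_j$, and let $A_j=L_j^\times/(L_j^\times)^2(1+\pi_j^2\mathcal O_{L_j})$, a group of order $2q_j$. It has $2q_j-2$ ramified characters, each of Artin conductor $2$. Thus with probability $1-q_j^{-1}$ the character $\psi_j$ is one of these, and they are equally likely. Fix $L$ and all the characters other than $\psi_j$. The conditional probability that $\delta\circ\rho=1$ is then at most $1/h_j+O(q^{-1})$, where $h_j$ is the order of the image of $K^\times$ in $A_j$.

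If $\lambda$ has a part equal to $1$, choose $j$ with $L_j/K$ unramified. The units $1+2\mathcal O_K$ show that $h_j\geq q$, so the probability in Equation~\eqref{E:D4} is $O(q^{-1})$.

Otherwise $\lambda$ is $(2,2)$ or $(4)$, and $L_1$ has even ramification index $e$. Over its maximal unramified subfield, $L_1$ is distributed as the field generated by a root $\pi_1$ of a random Eisenstein polynomial
$$
x^e+2(b_{e-1}x^{e-1}+\dots+b_1x+b_0).
$$
With probability $1-O(q^{-1})$, the coefficient $b_1$ is a unit. In that case the class of $2$ in $A_1$ is the class of $1+(b_1/b_0)\pi_1$, which is nontrivial. So $h_1\geq2$, and the probability in Equation~\eqref{E:D4} is at most $\frac12+O(q^{-1})$. Hence $w_2(P,P)\leq2(\frac12+\frac12)=2$.

\subsection*{The group $W(F_4)$}

We realize $P=W(F_4)$ as the isometry group of the lattice of Hurwitz quaternions. The maps $x\mapsto axb$ with $a,b\in Q_8$ form a normal subgroup $T$ of order $32$, and $P/T\cong S_3\times S_3$. The preimages $B$ and $B'$ of $S_3\times S_2$ and $S_2\times S_3$ are $W(B_4)$ and $W(C_4)$, both of type $AB$. Elements of odd order in $P$ have order $1$ or $3$. The elements of order $3$ with nontrivial image in both factors $S_3$ form a single conjugacy class. It is represented by left multiplication $\omega$ by a unit of order $3$.

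Let $I=Q\rtimes C$ be elliptic. If $C$ has trivial image in one of the factors $S_3$, then $I$ is conjugate into $B$ or $B'$. By Proposition~\ref{P:AB}, the subgroups conjugate into $B$ contribute at most five orbits, and the same is true for $B'$.

At least three orbits are counted twice. Indeed, let $J$ be generated by the reflections in four orthogonal roots. Then $w_2(J,J)=1$, and Lemma~\ref{L:empty} applies to every proper elliptic subgroup of $J$. So $\cC(J)\neq\emptyset$. There are three nonconjugate choices of $J$, with $0$, $2$ or $4$ long roots. Each is a $2$-group, hence is conjugate into both $B$ and $B'$. The subgroups considered so far thus contribute at most $5+5-3=7$ orbits.

For the remaining subgroups we may take $C=\langle\omega\rangle$. The image of $Q$ in each factor $S_3$ is a $2$-group normalized by an element of order $3$, so $Q\subset T$. The case $Q=1$ is tame and contributes one orbit. It remains to show that $\cC(I)=\emptyset$ when $Q\neq1$.

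Write $T/\{\pm1\}=T_l\oplus T_r$, where the summands come from left and right multiplication. The element $\omega$ acts irreducibly on $T_l$ and trivially on $T_r$. So the image of an $\omega$-stable subgroup of $T$ is the sum of $0$ or $T_l$ and a subgroup of $T_r$. Nonzero elements of either summand lift to elements with square $-1$. Hence every nontrivial $\omega$-stable subgroup of $T$ contains $-1$. Every nontrivial normal subgroup of $I$ therefore contains $-1$ or $\omega$, and so every nonzero subrepresentation of $V_P$ is faithful for $I$.

If $Q\neq T$, then $I$ commutes either with $\omega$ or with right multiplication by an element of order $4$ in $Q_8$. So $V_P$ is reducible, and Lemma~\ref{L:empty} applies.

Finally let $Q=T$, and let $\rho\colon G_K\ra I$ be totally ramified. The nontrivial characters of the quotient $T_r$ of $I$ give ramified quadratic characters, so $\rho(G_K^1)$ maps onto $T_r$. Being $\omega$-stable, it contains the nonabelian group of right multiplications by $Q_8$. Hence $\rho(G_K^u)$ is nontrivial for some $u>1$, and it then contains $-1$. This gives $\sw(\rho)>4$. A totally ramified real orthogonal representation with trivial determinant has even Artin conductor \cite{SerreReal}. Since $a(\rho)=4+\sw(\rho)$, it follows that $\sw(\rho)\geq6$.

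On the other hand, there are $O(1)$ homomorphisms $G_K\ra C$. For an $\F_2[G_K]$-module of dimension $k$, the local Euler characteristic formula shows that there are $O(q^k)$ one-cocycles. Lifting through $T/\{\pm1\}$ and then through $\{\pm1\}$, we find $O(q^5)$ homomorphisms $G_K\ra I$. So $\cC(I)=\emptyset$.

Thus $w_2(P,P)\leq8$. This completes the proof of Theorem~\ref{T:key}, and with it the proof of Theorem~\ref{T:main}.

\section{Symplectic resolutions and weighted discriminants}\label{S:further}

The groups in Theorem~\ref{T:main} also answer a question in complex geometry, in keeping with the point of view of \cite{WY}.

\begin{corollary}\label{C:symplectic}
Let $\Gamma\subset\GL(V)$ be a finite group with rational traces. Then $\Gamma$ has a mass formula for all local fields if and only if $(V\oplus V^*)/\Gamma$ has a projective symplectic resolution.
\end{corollary}

\begin{proof}
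If there is such a resolution, then $\Gamma$ is generated by reflections \cite{Verbitsky}, so it is a Weyl group by Lemma~\ref{L:roots}. The existence of a resolution passes to parabolic subgroups \cite{Kaledin}, and in particular to the irreducible components. The irreducible Weyl groups with a resolution are exactly $W(A_n)$ and $W(B_n)$, for which Hilbert schemes of points provide one \cite{GK}. A product of such resolutions is again one. So a resolution exists exactly when $\Gamma$ is of type $AB$, and Theorem~\ref{T:main} applies.
\end{proof}

We now turn to Theorem~\ref{T:weighted}. Let $\Gamma$ be an abstract finite group, and let $H'\subsetneq H$ be subgroups. A homomorphism $\rho\colon G_K\ra\Gamma$ turns $\Gamma/H$ and $\Gamma/H'$ into \'etale algebras $L\subset L'$. Let $d_{H,H'}(\rho)$ be the valuation of the norm to $K$ of the discriminant of $L'/L$. By a \emph{weighted discriminant} we mean a linear combination $c$ of the functions $d_{H,H'}$ with nonnegative integer coefficients. Its mass is $|\Gamma|^{-1}\sum_\rho q^{-c(\rho)}$.

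\begin{proof}[Proof of Theorem~\ref{T:weighted}]
For a subgroup $I\subset\Gamma$, put
$$
d_{H,H'}(I)=[H:H']\cdot|I\backslash\Gamma/H|-|I\backslash\Gamma/H'|.
$$
This is an integer between $0$ and $|\Gamma|$. It is positive exactly when some element of $I$ fixes a point of $\Gamma/H$ and moves a point of $\Gamma/H'$ above it. Define $c(I)$ by linearity. The formula for discriminants in a tower gives
$$
c(\rho)=c(\rho(I_K))+\int_0^\infty c(\rho(G_K^u))\,du.
$$

Suppose that $c\neq0$ has a mass formula $f$ for all the fields $\Q_p$. As in Section~\ref{S:proof}, $f(x)$ is the sum of $x^{c(\langle g\rangle)}$ over the conjugacy classes of $\Gamma$, and every $g$ is conjugate to every generator of $\langle g\rangle$. Choose $g$ with $m=c(\langle g\rangle)$ as large as possible. Each $d_{H,H'}$ is positive on some cyclic subgroup, so the coefficients of $c$ are at most $m$. It suffices to bound $m$.

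If $d_{H,H'}$ is positive on $\langle g\rangle$, then it is positive on a subgroup of $\langle g\rangle$ of prime power order. So there is a prime $p$ dividing $|\Gamma|$ such that the sum of $c(C)$ over the $p$-subgroups $C\subset\langle g\rangle$ is at least $m/|\Gamma|^2$.

Write $g=g_pg'$ as the product of its $p$-part and its prime-to-$p$ part. There is an $h\in\Gamma$ that centralizes $g_p$ and conjugates $g'$ to $g'^{\,p}$. Let $\rho_0\colon G_{\Q_p}\ra\Gamma$ be the product of the tame homomorphism given by $(g',h)$ and a totally ramified character onto $\langle g_p\rangle$. Its inertia image is $\langle g\rangle$. By the Hasse--Arf theorem, each nontrivial subgroup of $\langle g_p\rangle$ equals $\rho_0(G_{\Q_p}^u)$ on an interval of positive $u$ of length at least $1$. Thus $c(\rho_0)\geq m+m/|\Gamma|^2$.

Since $f$ has degree $m$ and integer coefficients, $\sum_\rho p^{m-c(\rho)}$ is an integer. Suppose that a nonempty sum of terms $p^{-k_i}$, with all $k_i\geq1$, is an integer. Then it has more than $\max k_i$ terms: the number of terms with the largest $k_i$ is divisible by $p$, so we can merge them in groups of $p$ and repeat. Applying this to the terms with $c(\rho)>m$ gives
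$$
m<|\Gamma|^2\cdot|\operatorname{Hom}(G_{\Q_p},\Gamma)|.
$$
The right side is finite and $p$ divides $|\Gamma|$, so $m$ is bounded in terms of $\Gamma$.
\end{proof}

Finally, the rationality condition on $\Gamma$ came from fields with few roots of unity. Among complex reflection groups, the groups $\mu_m\wr S_n$ and the Shephard--Todd group $G_4$ also have symplectic resolutions \cite{Bellamy}. We do not know whether Corollary~\ref{C:symplectic} extends to them in the following way.

\begin{question}
Let $\Gamma\subset\GL(V)$ be any finite group. Does $\Gamma$ have a mass formula for all $p$-adic fields containing the $|\Gamma|$-th roots of unity exactly when $(V\oplus V^*)/\Gamma$ has a projective symplectic resolution?
\end{question}

\end{document}
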